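# A short direct proof of the Dev-Div and DevSym-DevCurl inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Dev-Div, DevSym-Curl and DevSym-DevCurl inequalities of Bauer, Neff, Pauly and Starke on every bounded Lipschitz domain, for all $1<q<\infty$, with the boundary condition on any nonempty open part of the boundary. We extend the field by zero across that part and apply Taylor's formula along translates of finitely many paths that leave the domain there. The resulting operators are convolutions on $\mathbb R^n$. For $q=2$ the proof needs only calculus and Plancherel's theorem. For $q\ne2$, Mikhlin's multiplier theorem replaces Plancherel's.

## 1. The theorem and its earlier proofs

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded connected open set with Lipschitz boundary. Let $\Gamma\subset\partial\Omega$ be nonempty and relatively open, and let $1<q<\infty$. We write $\|\cdot\|$ for the norm of $L^q(\Omega)$. For a field $T$ of $n\times n$ matrices, put
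$$
\operatorname{sym}T=\tfrac12(T+T^\top),\qquad
\operatorname{dev}T=T-\tfrac1n(\operatorname{tr}T)I,\qquad
(\operatorname{Div}T)_i=\sum_k\partial_kT_{ik}.
$$
The entries of $\operatorname{Curl}T$ are, up to sign,
$$
c_{ijk}=\partial_kT_{ij}-\partial_jT_{ik}.
$$
For $n=3$ they form the usual $3\times3$ matrix of row-wise curls, and $\operatorname{Div}\operatorname{Curl}T=0$.

As in [1], the spaces $W^q_\Gamma(\operatorname{Div})$ and $W^q_\Gamma(\operatorname{Curl})$ are the closures, in the respective graph norms, of the restrictions to $\Omega$ of fields in $C_c^\infty(\mathbb R^n\setminus\overline\Gamma)$. They encode the normal and the tangential boundary condition on $\Gamma$.

**Theorem.** *There is a constant $C=C(\Omega,\Gamma,q)$ with the following properties.*

**(A)** *For $n\ge2$ and $T\in W^q_\Gamma(\operatorname{Div})$,*
$$\|T\|\le C\big(\|\operatorname{dev}T\|+\|\operatorname{Div}T\|\big).$$

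**(B)** *For $n\ge3$ and $T\in W^q_\Gamma(\operatorname{Curl})$,*
$$\|T\|\le C\big(\|\operatorname{dev}\operatorname{sym}T\|+\|\operatorname{Curl}T\|\big).$$

**(C)** *For $n=3$ and $T\in W^q_\Gamma(\operatorname{Curl})$, we have $\|\operatorname{Curl}T\|\le C\|\operatorname{dev}\operatorname{Curl}T\|$ and*
$$\|T\|+\|\operatorname{Curl}T\|\le C\big(\|\operatorname{dev}\operatorname{sym}T\|+\|\operatorname{dev}\operatorname{Curl}T\|\big).$$

Since $|\operatorname{dev}\operatorname{sym}T|\le|\operatorname{sym}T|$, this contains all of Theorems 3.1, 4.3 and 5.1 of [1].

### Earlier proofs

Bauer, Neff, Pauly and Starke [1] prove (A) for all $q$. Following an idea of Arnold, Douglas and Gupta [2], they use a right inverse of the divergence. They obtain it from the Nečas–Lions inequality [3], compactness and the closed range theorem.

They prove (B) and the second inequality in (C) for $q=2$, assuming that $\Omega$ is "sliceable" and that the interface between the boundary parts is Lipschitz. That proof uses the trace-free Korn inequality, the classification of conformal Killing fields, and the Helmholtz decomposition and Maxwell compactness for mixed boundary conditions.

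The simplest earlier proofs of (B) and (C) known to me are those of Lewintan and Neff [4, 5], who treat all $q$ and need no slicing. They express higher derivatives of the field through the data and invoke the Nečas–Lions estimate on Lipschitz domains. They then remove a lower-order term by compactness, determine the kernel of the right-hand side, and show that the boundary condition eliminates it.

The general theory of Gmeineder, Lewintan and Neff [6] also relies on the Nečas–Lions estimate when the fields do not vanish on the whole boundary. For (A) in Hilbert spaces, Carstensen and Heuer [7] give a short argument that takes the bounds for Bogovskiĭ's operator as known.

### What is new

The inequalities are known; the contribution is the proof. It removes the main steps of the earlier arguments.

| Step | In [1] | In [4, 5] | Here |
|---|---|---|---|
| Estimates on Lipschitz domains that are quoted | Nečas–Lions, trace-free Korn, Maxwell | Nečas–Lions | none |
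| Compact embedding and contradiction argument | yes | yes | no |
| Finding the kernel and testing it on $\Gamma$ | yes | yes | no |
| Helmholtz decomposition and slicing | yes | no | no |

All three parts follow from one scalar lemma. It is an inequality of Nečas type, and we prove it in full. Two choices keep its proof short:

- The paths end where the extended field is zero, so neither a kernel nor a lower-order term appears.
- Nearby points use translates of the same path, so the operators are convolutions. Their symbols are estimated by one elementary integral.

Several of the ideas have precedents. Averaged Taylor formulas go back to Sobolev and Calderón, and Smith [8] and Reshetnyak [9] used integral representations to prove Korn-type inequalities. Averaging over curves appears in Acosta, Durán and Muschietti [10]. Isett, Mao, Oh and Tao [11] develop it into a general theory, which includes curves that exit the domain. Durán [12] used the Fourier transform to bound Bogovskiĭ's operator in $L^2$. Extension by zero across $\Gamma$ is a standard device. The algebra in (B) is the classical computation for conformal Killing fields [1, Appendix], with the error terms retained as in [4, 5].

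### The one quoted result

**Mikhlin's theorem** [13, Ch. IV, §3]. *Let $M\in C^\infty(\mathbb R^n)$ satisfy $\sup_\xi|\xi|^{|\beta|}|\partial^\beta M(\xi)|<\infty$ for every multi-index $\beta$. Then $f\mapsto(M\hat f)^\vee$ is bounded on $L^q(\mathbb R^n)$ for $1<q<\infty$.*

Here $\hat f(\xi)=\int f(x)e^{-\mathrm i\xi\cdot x}\,dx$. For $q=2$ only the boundedness of $M$ is needed, and the statement follows at once from Plancherel's theorem.

## 2. The scalar lemma

Fix an open ball $B$ centred at a point of $\Gamma$, so small that $B\cap\partial\Omega\subset\Gamma$. Put
$$D=\Omega\cup B,\qquad G=B\setminus\overline\Omega .$$
The set $D$ is open and connected. The open set $G\subset D$ is nonempty, because $\Omega$ lies locally on one side of its boundary.

**Lemma.** *Let $v\in L^q(D)$ vanish on $G$. Suppose that for all $i,j$,*
$$
\partial_i\partial_jv=\sum_{|\alpha|\le2}\partial^\alpha f_{ij\alpha}\quad\text{in }\mathcal D'(D),\qquad f_{ij\alpha}\in L^q(D).\tag{1}
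$$
*Then $\|v\|_{L^q(\Omega)}\le C\sum_{i,j,\alpha}\|f_{ij\alpha}\|_{L^q(D)}$, where $C=C(\Omega,B,q)$.*

**Proof.** It suffices to find, for each $a\in\overline\Omega$, a radius $r>0$ independent of $v$ such that the estimate holds with $U=\Omega\cap B_r(a)$ in place of $\Omega$ on the left. Finitely many of these balls then cover $\overline\Omega$.

**Step 1: a path from $U$ to $G$.** There are $b\in\mathbb R^n$ and $r>0$ such that $a+b/2\in\Omega$ and
$$x+t(b+z)\in\Omega\qquad\text{for }x\in\Omega\cap B_r(a),\quad |z|\le r,\quad 0\le t\le\tfrac12 .$$
If $a\in\Omega$, take $b=0$ and $r$ small. If $a\in\partial\Omega$, choose orthonormal coordinates in which
$$\Omega\cap B_R(a)=\{y\in B_R(a):y_n>g(y')\},$$
where $g$ has Lipschitz constant $L$. Take $b=Re_n$ and $r=R/(4+4L)$. Then $y=x+t(b+z)$ lies in $B_R(a)$, and
$$y_n-g(y')\ge x_n-g(x')+t\big(R-(1+L)r\big)>0 .$$

Put $\gamma(t)=tb$ for $0\le t\le\frac12$. Since $D$ is open and connected, $\gamma$ extends to a continuous piecewise affine path on $[0,1]$ with
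$$a+\gamma([\tfrac12,1])\subset D,\qquad a+\gamma(1)\in G.$$
Define
$$h=h(t,z)=\gamma(t)+tz .$$
For $x\in U$ and $|z|\le r$, the point $x+h$ is within $2r$ of $a+\gamma(t)$. After decreasing $r$, we therefore have
$$
x+h(t,z)\in D,\qquad x+h(1,z)\in G\qquad(x\in U,\ |z|\le r,\ 0\le t\le1).\tag{2}
$$

**Step 2: Taylor's formula.** Choose $\varphi\in C_c^\infty(B_r(0))$ with $\int\varphi=1$. Write $\dot h=\partial_th=\gamma'(t)+z$, and define
$$
K_{ij}f(x)=\int_0^1\!\!\int\varphi(z)\,h_i\,\dot h_j\,f(x+h)\,dz\,dt .
$$
For smooth $w$,
$$
\frac{d}{dt}\big[w(x+h)-h\cdot\nabla w(x+h)\big]=-\sum_{i,j}h_i\dot h_j\,(\partial_i\partial_jw)(x+h).
$$
The bracket equals $w(x)$ at $t=0$. Integrate in $t$ and average against $\varphi$. If $w$ vanishes near the set $\{x+h(1,z):|z|\le r\}$, we obtain
$$
w(x)=\sum_{i,j}K_{ij}(\partial_i\partial_jw)(x).\tag{3}
$$

**Step 3: $K_{ij}$ gains two derivatives.** We claim that
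$$
\|K_{ij}\partial^\alpha f\|_{L^q(\mathbb R^n)}\le C\|f\|_{L^q(\mathbb R^n)}\qquad\big(|\alpha|\le2,\ f\in C_c^\infty(\mathbb R^n)\big).\tag{4}
$$
Substitute $y=z+\gamma(t)/t$, so that $h=ty$. Then
$$
K_{ij}f(x)=\int_0^1t\int\psi_t(y)f(x+ty)\,dy\,dt,
$$
where
$$
\psi_t(y)=\varphi\Big(y-\frac{\gamma(t)}t\Big)\,y_i\,\Big(y-\frac{\gamma(t)}t+\gamma'(t)\Big)_j .
$$
Thus $K_{ij}$ is the Fourier multiplier with symbol
$$m(\xi)=\int_0^1t\,\hat\psi_t(-t\xi)\,dt .$$

Both $\gamma(t)/t$ and $\gamma'(t)$ are bounded. So the functions $\psi_t$ are supported in one fixed ball, and each of their $y$-derivatives is bounded uniformly in $t$. Integration by parts gives
$$|\partial^\beta\hat\psi_t(\eta)|\le C_\beta(1+|\eta|)^{-|\beta|-3}$$
uniformly in $t$. With $k=|\beta|$, it follows that
$$
|\partial^\beta m(\xi)|\le C_\beta\int_0^1\frac{t^{k+1}\,dt}{(1+t|\xi|)^{k+3}}=\frac{C_\beta}{(k+2)(1+|\xi|)^{k+2}} .
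$$
The integral is evaluated by substituting $s=t/(1+t|\xi|)$. By Leibniz's rule, $M(\xi)=(\mathrm i\xi)^\alpha m(\xi)$ satisfies Mikhlin's condition whenever $|\alpha|\le2$. This proves (4).

**Step 4: conclusion.** Extend $v$ and $f_{ij\alpha}$ by zero outside $D$, and let $v^\varepsilon$ and $f^\varepsilon_{ij\alpha}$ be their standard mollifications. Let $Q\subset U$ be compact.

By (2), for $x\in Q$ the points $x+h(t,z)$ lie in a fixed compact subset of $D$, and the points $x+h(1,z)$ lie in a fixed compact subset of $G$. For small $\varepsilon$, the mollified functions satisfy (1) on the first set, and $v^\varepsilon$ vanishes near the second. So (3) gives
$$v^\varepsilon=\sum_{i,j,\alpha}K_{ij}\partial^\alpha f^\varepsilon_{ij\alpha}\quad\text{on }Q .$$
By (4), $\|v^\varepsilon\|_{L^q(Q)}\le C\sum\|f_{ij\alpha}\|_{L^q(D)}$, with $C$ independent of $\varepsilon$ and $Q$. Let $\varepsilon\to0$, and then let $Q$ exhaust $U$. ∎

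## 3. Proof of the theorem

Extend $T$ by zero from $\Omega$ to $D$. For $T\in W^q_\Gamma(\operatorname{Div})$, the distributional divergence of the extension in $D$ is the zero extension of $\operatorname{Div}T$. This is clear for smooth fields that vanish near $\overline\Gamma$, because $D\cap\partial\Omega\subset\Gamma$, and it passes to limits in the graph norm. The same holds for $\operatorname{Curl}$ on $W^q_\Gamma(\operatorname{Curl})$.

This is our only use of the boundary condition. All identities below hold in $\mathcal D'(D)$. All fields vanish outside $\Omega$, so their norms over $D$ and over $\Omega$ agree. Put $u=\frac1n\operatorname{tr}T$. We use no summation convention.

**Proof of (A).** From $T=\operatorname{dev}T+uI$ we get
$$
\partial_i\partial_ju=\partial_j(\operatorname{Div}T)_i-\sum_k\partial_j\partial_k(\operatorname{dev}T)_{ik}.
$$
The Lemma gives $\|u\|\le C(\|\operatorname{dev}T\|+\|\operatorname{Div}T\|)$, and (A) follows.

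**Proof of (B).** Put $S=\operatorname{dev}\operatorname{sym}T$ and $E=\operatorname{sym}T=S+uI$. Write $f\equiv_1g$ if $f-g$ is a linear combination, with universal constant coefficients, of entries of $\nabla S$ and $\operatorname{Curl}T$. Define $\equiv_2$ in the same way using $\nabla^2S$ and $\nabla\operatorname{Curl}T$. Differentiation turns $\equiv_1$ into $\equiv_2$.

By the Lemma, applied to each entry of $T$, it suffices to show that every second derivative of $T$ is $\equiv_20$.

Expanding the definitions gives
$$
\partial_kT_{ij}=\partial_kE_{ij}+\partial_jE_{ik}-\partial_iE_{jk}+\tfrac12\big(c_{ijk}+c_{jki}+c_{kji}\big).
$$
Hence, for all $i,j,k$,
$$
\partial_kT_{ij}\equiv_1\delta_{ij}\,\partial_ku+\delta_{ik}\,\partial_ju-\delta_{jk}\,\partial_iu.\tag{5}
$$
For distinct $i,j,k$ this says
$$
\partial_iT_{ij}\equiv_1\partial_ju,\qquad\partial_jT_{ij}\equiv_1-\partial_iu,\qquad\partial_kT_{ij}\equiv_10 .
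$$
Since derivatives commute,
$$
\partial_j\partial_ku\equiv_2\partial_i\partial_kT_{ij}\equiv_20,\qquad
\partial_j^2u\equiv_2\partial_i\partial_jT_{ij}\equiv_2-\partial_i^2u .
$$
Using the second relation three times,
$$\partial_i^2u\equiv_2-\partial_j^2u\equiv_2\partial_k^2u\equiv_2-\partial_i^2u,$$
so $\partial_i^2u\equiv_20$.

As $n\ge3$, any one or two indices can be completed to a distinct triple. So every second derivative of $u$ is $\equiv_20$. Differentiating (5) shows the same for $T$, which proves (B).

**Proof of (C).** The square matrix field $\operatorname{Curl}T$ lies in $L^q(D)$, vanishes outside $\Omega$, and has zero divergence in $D$. The proof of (A) therefore applies to it and gives
$$\|\operatorname{Curl}T\|\le C\|\operatorname{dev}\operatorname{Curl}T\| .$$
Combining this with (B) proves (C). ∎

## 4. Two remarks

**Weak boundary conditions.** One can instead define the boundary condition by requiring that integration by parts produce no boundary term for smooth test fields whose support meets $\partial\Omega$ only in $\Gamma$. Test fields in $C_c^\infty(D)$ are of this kind, so the zero extension has the property used in Section 3. The theorem thus holds for this definition too, without any density theorem or regularity of the interface.

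**The planar case.** It is noted in [1] that (B) with $q=2$ also holds for $n=2$ when $\Gamma=\partial\Omega$, although it can fail for smaller $\Gamma$. This too follows from (5), which is valid for $n=2$.

By density, take $T\in C_c^\infty(\Omega)$, and put $w=u-\mathrm iT_{12}$. By (5), $(\partial_1+\mathrm i\partial_2)w\equiv_10$. Hence
$$|\hat w(\xi)|\le C\big(|\hat S(\xi)|+|\xi|^{-1}|\widehat{\operatorname{Curl}T}(\xi)|\big)\qquad(\xi\neq0).$$
Choose $\ell$ with $\Omega\subset(-\ell,\ell)^2$. The functions $e^{\mathrm i\xi\cdot x}$ with $\xi\in\frac\pi\ell(\mathbb Z+\frac12)^2$ form an orthogonal basis of $L^2((-\ell,\ell)^2)$, and these frequencies are bounded away from zero. Parseval's identity gives $\|w\|\le C(\|S\|+\|\operatorname{Curl}T\|)$. Since $|T|\le C(|S|+|w|)$ pointwise, the inequality follows.
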